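\documentclass[a4paper, 12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\title[A direct proof of Matsumoto--Yor on Jordan algebras]
      {A direct proof of the Matsumoto--Yor theorem on Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Lrm}{\mathrm L}
\newcommand{\Prm}{\mathrm P}
\newcommand{\GIG}{\mathrm{GIG}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Zb}{\mathbf Z}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
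\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\begin{abstract}
The geometric $2M-X$ theorem of Matsumoto and Yor was extended to all
symmetric cones by Chhaibi and Defosseux, who obtain the continuous time
statement as a scaling limit of a discrete one. We prove it directly, for
every cone and every drift, by one integration by parts. An explicit
adapted perturbation of the Brownian motion leaves the Matsumoto--Yor
process fixed to first order and translates the inverse of the integral
process. Its Girsanov weight is, up to sign, the logarithmic derivative of
a generalized inverse Gaussian density.

In discrete time, two affine substitutions suffice. Both Dufresne
identities follow as corollaries.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\hrule
\tableofcontents
\hrule

\section{Introduction}

\subsection{Background and literature}
Throughout, $(\Fc^X_t)$ is the natural filtration of a process $X$. Let
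$b^{(p)}_t=b_t+pt$ be a real Brownian motion with drift $p$. By the theorem
of Jim Pitman \cite{Pit75, RP81}, subtracting from $b^{(p)}$ twice its
running infimum produces a Markov process. Hiroyuki Matsumoto and Marc Yor
found the following exponential version.

\begin{thm}[Matsumoto--Yor \cite{MY00}]
The process
$$\zeta_t=\exp(b_t^{(p)})\int_0^t\exp(-2b_s^{(p)})\,ds$$
is Markov, and $\Fc^\zeta_t\varsubsetneq\Fc^b_t$ for $t>0$. Given
$\Fc_t^\zeta$, the variable $\exp(b^{(p)}_t)$ has the generalized inverse
Gaussian (GIG) density proportional to
$y^{p-1}\exp\left(-(y+y^{-1})/(2\zeta_t)\right)$ on $(0,\infty)$.
\end{thm}

Brian Rider and Benedek Valk\'o \cite{RV16} proved an analogue for real
$r\times r$ matrices when $|p|>(r-1)/2$. Neil O'Connell
\cite[Section 5]{OC21} treated all drifts on the cone of positive definite
matrices. He intertwines generators, checks that the associated martingale
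problems are well posed, and lets the starting point degenerate. Discrete
time versions are due to Jonas Arista, Elia Bisi and O'Connell \cite{ABO21}
and to Charlie H\'erent \cite{Her24}.

Reda Chhaibi and Manon Defosseux \cite{CD24} established the theorem on the
cone of any simple Euclidean Jordan algebra. In discrete time, they compute
the Jacobian of a nonlinear change of variables and deduce an intertwining.
Their passage to continuous time uses Laplace asymptotics for GIG laws, the
Stroock--Varadhan invariance principle on Lie groups, a starting point sent
to the tip of the cone, and a factorization relating a hypoelliptic
Brownian motion to the elliptic one.

\subsection{Objects of interest and contributions}
We give a shorter proof of the main theorem of \cite{CD24}, in both its
versions. The processes and the statements are theirs.

The contribution lies mostly in continuous time, where none of the four
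ingredients just listed is needed, nor is the discrete theorem. The proof
uses It\^o's formula once, Girsanov's theorem for a bounded drift, and the
fact that a measure with zero gradient is a multiple of Lebesgue measure.
No generator is computed, and the processes start at the tip of the cone
from the outset. In discrete time, we keep the induction and the variables
of \cite{CD24}. The gain is that the change of variables splits into two
affine ones, so that no Jacobian has to be computed.

Several ideas are borrowed. On the real line, the path transformation
behind our perturbation was studied by Catherine Donati-Martin, Matsumoto
and Yor \cite{DMY01}, and later by Yuu Hariya \cite{Har22}. These authors
derive its quasi-invariance from the Matsumoto--Yor theorem and related
identities, whereas we argue in the opposite direction. Integrating by
parts by differentiating Girsanov's formula is the method of Jean-Michel
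Bismut \cite{Bis81}. Recognizing a law from its logarithmic derivative is
standard in Stein's method; see \cite{KL14} for scalar GIG laws. The step
from the conditional law to the Markov property is that of Chris Rogers and
Pitman \cite{RP81}.

\section{Intuition and statement of the main theorems}

\subsection{The mechanism on the real line}
This subsection is only motivation. Put $h_t=\exp(2b^{(p)}_t)$,
$\iota_t=\int_0^th_s^{-1}ds$, $x_t=1/\iota_t$ and
$Z_t=h_t\iota_t^2=\zeta_t^2$. Since $\dot x=-1/Z$, the path of $Z$
determines that of $x$ up to an additive constant. Replacing $h$ by
$h(1+\eps\iota)^2$ increases this constant by $\eps$ and does not change
$Z$. To first order, this adds the adapted drift $\eps h_s^{-1}ds$ to $b$.
The corresponding Girsanov weight is $N_t=\int_0^th_s^{-1}db_s$, and
It\^o's formula for $h^{-1}$ reads
$$-N_t=\frac{p-1}{x_t}-\frac12+\frac1{2Z_tx_t^2}\ .$$
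This is the logarithmic derivative at $x_t$ of
$x\mapsto x^{p-1}\exp(-\frac x2-\frac1{2Z_tx})$, which must then be
proportional to the conditional density of $x_t$ given $\Fc^Z_t$.

\subsection{Euclidean Jordan algebras, definitions}
Our reference is \cite{FK94}. Let $E$ be a simple Euclidean Jordan algebra
of rank $r$, with product $x\cdot y$, unit $e$, trace $\Tr$, determinant
$\det$ and scalar product $\langle x,y\rangle=\Tr(x\cdot y)$. Set
$\kappa=\dim E/r$. The multiplication operators, the quadratic
representation and its polarization are
\begin{gather*}
\Lrm(x)y=x\cdot y\ ,\qquad \Prm(x)=\Prm(x,x)\ ,\\
\Prm(x,y)=\Lrm(x)\Lrm(y)+\Lrm(y)\Lrm(x)-\Lrm(x\cdot y)\ .
\end{gather*}
They are self-adjoint, $\Prm(e,y)=\Lrm(y)$ and $\Prm(x)e=x\cdot x$.

Let $E_+$ be the open convex cone of elements with positive eigenvalues,
and $G$ the identity component of its linear automorphism group. We write
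$h^{-*}=(h^*)^{-1}$. The Lie algebra of $G$ is
$\mathfrak g=\Lrm(E)\oplus\mathfrak k$, where the elements of $\mathfrak k$
are skew-adjoint and vanish at $e$.

Let $\mu(dx)=\det(x)^{-\kappa}dx$ on $E_+$. For $p\in\R$ and $a,b\in E_+$,
the probability measure $\GIG(p;a,b)$ is proportional to
$$\det(x)^p\exp\left(-\half\langle a,x\rangle
   -\half\langle b,x^{-1}\rangle\right)\mu(dx)\ .$$
For $p>\kappa-1$, the same formula with $(a,b)=(e,0)$ defines the Wishart
law $\gamma_{p,e}$. Unless stated otherwise, $p$ is an arbitrary real
number.

\subsection{Main theorem and consequences in discrete setting}

\begin{definition}
Let $(w_n\ ;\ n\ge1)$ be independent with law $\GIG(p;e,e)$. Set
$L_1=w_1$, $\Lambda_1=e$ and, for $n\ge1$,
$$L_{n+1}=\Prm(w_{n+1})L_n+w_{n+1}\ ,\qquad
  \Lambda_{n+1}=\Prm(w_{n+1}+L_n^{-1})\Lambda_n\ .$$
\end{definition}

\begin{thm}[Main Theorem, discrete time version \cite{CD24}]
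\label{thm:discrete}
The sequence $\Lambda$ is a homogeneous Markov chain. For $n\ge1$, the law
of $L_n$ given $\Fc_n^\Lambda$ is $\GIG(p;\Lambda_n^{-1},e)$.
\end{thm}

\begin{corollary}[Dufresne identity, discrete version \cite{CD24}]
\label{cor:discrete}
If $p>\kappa-1$, then
$I_n=\sum_{k=0}^{n-1}\Prm(w_1^{-1})\cdots\Prm(w_k^{-1})w_{k+1}^{-1}$
converges almost surely in $E_+$, and the inverse of its limit has law
$\gamma_{p,e}$.
\end{corollary}

\subsection{Continuous time theorems}
Let $B$ be a standard Brownian motion in $E$, and $A$ an independent
centered Brownian motion in $\mathfrak k$ with any covariance. Let $g$ be
the $G$-valued solution of the Stratonovich equation
\begin{align}
\label{eq:g}
dg_t=g_t\circ dW_t\ ,\qquad g_0=\id\ ,\qquad W_t=2\Lrm(B_t+pte)+A_t\ .
\end{align}
Define
$$\iota_t=\int_0^tg_s^{-*}e\,ds\ ,\qquad \ell_t=g_t^*\iota_t\ ,\qquad
  \lambda_t=g_t^*(\iota_t\cdot\iota_t)\ .$$
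These three processes start from $0$ and lie in $E_+$ for $t>0$.

\begin{thm}[Main Theorem, continuous time version \cite{CD24}]
\label{thm:continuous}
The process $\lambda$ is a homogeneous Markov process. For every $t>0$, the
law of $\ell_t$ given $\Fc^\lambda_t$ is $\GIG(p;\lambda_t^{-1},e)$, and
$\Fc_t^\lambda\varsubsetneq\Fc_t^g$.
\end{thm}

\begin{corollary}[Dufresne identity, continuous version \cite{CD24}]
\label{cor:continuous}
If $p>\kappa-1$, then $\iota_t$ converges almost surely in $E_+$ as
$t\to\infty$, and the inverse of its limit has law $\gamma_{p,e}$.
\end{corollary}

\section{Further comments and examples}

\subsection{The choice of Brownian motion}
In \cite{CD24}, the scalar product on $\mathfrak g$ makes $\Lrm$ an
isometry from $E$ onto $\mathfrak k^\perp$. Their Brownian motion on $G$,
with covariance $4\id$ and drift $2p\Lrm(e)$, is Eq.~\eqref{eq:g} with
$A/2$ standard in $\mathfrak k$. Their hypoelliptic Brownian motion is the
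case $A=0$. We only perturb $B$, so one argument covers both.

\subsection{The example of symmetric matrices}
The proof conditions on the operator $Z_t=g_t^*\Prm(\iota_t)$, of which
$\lambda_t=Z_te$ is a function. For real symmetric matrices, $g_t$ is a
congruence $y\mapsto m_tym_t^{\mathsf T}$. Then $Z_t$ is the congruence
$y\mapsto\zeta_t^{\mathsf T}y\zeta_t$, where $\zeta_t=\iota_tm_t$ is the
matrix of Rider and Valk\'o. The product $\iota_tm_t$ has no meaning in a
general Jordan algebra, but the operator $Z_t$ does.

\section{Euclidean Jordan algebras}

Besides the spectral theorem and the self-duality of $E_+$, we take the
following textbook facts for granted.

\begin{proposition}[{\cite[Chapters I--III]{FK94}}]
\label{prop:FK}
Let $x\in E_+$, $y\in E$ and $h\in G$.
\begin{enumerate}
\item $G$ is transitive on $E_+$ and contains $h^*$ and $\Prm(x)$.
\item $\Prm(hy)=h\Prm(y)h^*$, $(hx)^{-1}=h^{-*}x^{-1}$ and
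      $\Prm(x)^{-1}=\Prm(x^{-1})$.
\item $\det(hx)=\det(he)\det(x)$, and $\mu$ is invariant under $G$ and
      under inversion.
\item At $x$, inversion has differential $-\Prm(x^{-1})$ and $\log\det$ has
      gradient $x^{-1}$.
\item The operator $\Lrm(y)$ has trace $\kappa\Tr y$. Equivalently,
      $\sum_ie_i\cdot e_i=\kappa e$ for any orthonormal basis $(e_i)$ of
      $E$.
\end{enumerate}
\end{proposition}

By (2) and (3), if $X$ has law $\GIG(p;a,b)$ and $h\in G$, then
\begin{align}
\label{eq:push}
hX\sim\GIG(p;h^{-*}a,hb)\ ,\qquad X^{-1}\sim\GIG(-p;b,a)\ .
\end{align}
The next two lemmas collect classical identities, Hua's among them. The
first serves in discrete time and the second in continuous time.

\begin{lemma}
\label{lem:hua}
For $x,w\in E_+$, the elements $u=\Prm(w)x+w$ and $v=w+x^{-1}$ satisfy
$$u=\Prm(v)(x-v^{-1})\ ,\qquad w^{-1}=u^{-1}+v^{-1}\ ,\qquad
  \det x\,\det w=\frac{\det u}{\det v}\ .$$
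Moreover, for any $x,v\in E_+$, we have $v-x^{-1}\in E_+$ if and only if
$x-v^{-1}\in E_+$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:FK}, the definitions and the assertions are
invariant under $(u,v,w,x)\mapsto(hu,hv,hw,h^{-*}x)$ for $h\in G$. For the
identities we may thus take $w=e$. Then $u=e+x$ and $v=e+x^{-1}$, and the
spectral decomposition of $x$ reduces them to the case $E=\R$, where they
are immediate. For the equivalence we may take $v=e$. Both conditions then
say that all eigenvalues of $x$ exceed $1$.
\end{proof}

For $a,z\in E$, let $a\bx z$ be the operator $y\mapsto\Prm(a,y)z$. It is
bilinear in $(a,z)$.

\begin{lemma}
\label{lem:box}
Let $z\in E$, $h\in G$ and $a=he$. Then
$$h\Lrm(h^*z)h^{-1}=a\bx z\ ,\qquad
  \Prm(a,\Prm(a)z)=(a\bx z)\Prm(a)\ .$$
In particular, the second identity holds for all $a\in E_+$.
\end{lemma}
\begin{proof}
Polarizing Proposition \ref{prop:FK}(2) gives $\Prm(a,hy)=h\Lrm(y)h^*$.
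Applied to $z$, this reads $(a\bx z)hy=h\Lrm(h^*z)y$, which is the first
identity. For the second, take $y=h^*z$ and use $\Prm(a)=hh^*$.
\end{proof}

\section{Proofs in the discrete time setting}

\subsection{Proof of Theorem \ref{thm:discrete}: The Matsumoto--Yor property}
The conditional law is correct for $n=1$. Assume it at time $n$, condition
on $\Fc^\Lambda_n$ and write $a=\Lambda_n^{-1}$. The pair
$(x,w)=(L_n,w_{n+1})$ has a Lebesgue density on $E_+\times E_+$
proportional to
\begin{align}
\label{eq:joint}
(\det x\,\det w)^{p-\kappa}
\exp\left(-\half\left[\langle a,x\rangle+\Tr(w+x^{-1})
+\Tr w^{-1}\right]\right)\ .
\end{align}
For fixed $x$, passing from $w$ to $v=w+x^{-1}$ is a translation, so
\eqref{eq:joint} also gives the density of $(x,v)$.

Now condition on $v$. By Lemma \ref{lem:hua}, $x$ ranges over
$v^{-1}+E_+$, and $L_{n+1}=u=\Prm(v)(x-v^{-1})$ is the image of $x$ under
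an affine bijection onto $E_+$. The conditional density of $u$ is therefore
still proportional to \eqref{eq:joint}. By the three identities of the
lemma, \eqref{eq:joint} is a function of $(a,v)$ times
$$\det(u)^{p-\kappa}\exp\left(-\half\left[\langle\Prm(v^{-1})a,u\rangle
  +\Tr u^{-1}\right]\right)\ .$$
As $\Prm(v^{-1})a=\Lambda_{n+1}^{-1}$, the law of $L_{n+1}$ given
$\Fc^\Lambda_n\vee\sigma(v)$ is $\GIG(p;\Lambda_{n+1}^{-1},e)$. The same
then holds given the smaller $\sigma$-field $\Fc^\Lambda_{n+1}$, which
completes the induction.

Finally, $\Lambda_{n+1}$ is a fixed function of $\Lambda_n$ and
$(L_n,w_{n+1})$, and the law \eqref{eq:joint} of this pair given
$\Fc^\Lambda_n$ depends only on $\Lambda_n$. Hence $\Lambda$ is a
homogeneous Markov chain. \qed

\subsection{Proof of Corollary \ref{cor:discrete}: The Dufresne identity}
We first show that $\Lambda_n^{-1}\to0$ in probability, for every $p\in\R$.
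Let $v_n=w_{n+1}+L_n^{-1}$. By Lemma \ref{lem:hua},
$$\langle\Lambda_n^{-1},L_n\rangle
  -\langle\Lambda_{n+1}^{-1},L_{n+1}\rangle
  =\langle\Lambda_n^{-1},v_n^{-1}\rangle
  \ge\frac{\Tr\Lambda_n^{-1}}{\Tr v_n}
  \ge\frac{\Tr\Lambda_n^{-1}}{\Tr w_{n+1}+\Tr w_n^{-1}}\ .$$
The positive sequence $\langle\Lambda_n^{-1},L_n\rangle$ thus decreases,
and the left side tends to $0$. The law of the last denominator does not
depend on $n$, whence the claim.

Now let $p>\kappa-1$. By dominated convergence,
\begin{align}
\label{eq:wishart}
\GIG(p;e,b)\longrightarrow\gamma_{p,e}
\quad\text{weakly, as $b\to0$ in $E_+$.}
\end{align}
As in \cite{CD24}, reversing the order of $w_1^{-1},\dots,w_n^{-1}$ shows
that $I_n$ has the law of $L_n$ for the parameter $-p$. For that parameter,
$L_n^{-1}$ has law $\GIG(p;e,\Lambda_n^{-1})$ given $\Lambda_n$, by Theorem
\ref{thm:discrete} and Eq.~\eqref{eq:push}. So $I_n^{-1}$ converges in law
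to $\gamma_{p,e}$. The increasing sequence $\Tr I_n$ is then tight, hence
almost surely bounded. Since $\|y\|\le\Tr y$ on $E_+$, the series converges
almost surely. \qed

\section{Proofs in the continuous time setting}

We work with $h_t=g_t^*$ and, for $t>0$, with
$$Z_t=h_t\Prm(\iota_t)\in G\ ,\qquad x_t=\iota_t^{-1}\in E_+\ .$$
Thus $\dot\iota_t=h_t^{-1}e$, $\lambda_t=Z_te$ and $\ell_t=Z_tx_t$. The
processes $h$ and $h^{-1}$ solve the linear equations
\begin{align}
\label{eq:h}
dh_t=(\circ\,dW_t^*)\,h_t\ ,\qquad d(h_t^{-1})=-h_t^{-1}\circ dW^*_t\ ,
\end{align}
where $W^*_t=2\Lrm(B_t+pte)-A_t$. In particular
$H=\sup_{s\le t}(\|h_s\|+\|h_s^{-1}\|)$ has finite moments of all orders
for fixed $t$, and the It\^o integral
$$N_t=\int_0^th_s^{-1}\,dB_s$$
is a square integrable martingale in $E$.

\subsection{The logarithmic derivative of the GIG density}
For $Z\in GL(E)$ and $x\in E_+$, let
$$\rho(Z,x)=\det(x)^{p-\kappa}
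  \exp\left(-\half\Tr x-\half\langle Z^{-1}e,x^{-1}\rangle\right)\ .$$

\begin{lemma}
\label{lem:score}
For $t>0$, we have $(\nabla_x\log\rho)(Z_t,x_t)=-N_t$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:FK}(4) and $\Prm(\iota_t)Z_t^{-1}=h_t^{-1}$, the
left side is
$$(p-\kappa)\iota_t+\half(h_t^{-1}e-e)\ .$$
On the other hand, $A_te=0$ and $A$ is independent of $B$. So
Eq.~\eqref{eq:h} and Proposition \ref{prop:FK}(5) give
\begin{align*}
\half\,d(h_t^{-1}e)
&=-h_t^{-1}\circ dB_t-p\,h_t^{-1}e\,dt\\
&=-h_t^{-1}dB_t+h_t^{-1}\Big(\sum_ie_i\cdot e_i-pe\Big)dt
 =-dN_t-(p-\kappa)\,d\iota_t\ .\qedhere
\end{align*}
\end{proof}

\subsection{Integration by parts}
Fix $0<t_1<\dots<t_k=t$ and write $\Zb=(Z_{t_1},\dots,Z_{t_k})$. For a
function on $GL(E)^k\times E_+$, let $\partial_z$ be the derivative in the
last variable along $z\in E$.

\begin{proposition}
\label{prop:ibp}
For all $\psi\in C_c^\infty(GL(E)^k\times E_+)$ and $z\in E$,
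$$\E\left[\partial_z\psi(\Zb,x_t)\right]
 =\E\left[\psi(\Zb,x_t)\,\langle z,N_t\rangle\right]\ .$$
\end{proposition}
\begin{proof}
{\bf Step 1: The perturbation.}
For $R>1$, let $\tau=\inf\{s\ ;\ \|h_s^{-1}\|\ge R\}$. The process
$\theta_s=\mathbf 1_{\{s<\tau\}}h_s^{-*}z$ is adapted and bounded. Let
$h^\eps$ solve Eq.~\eqref{eq:h} with $B$ replaced by
$B+\eps\int_0^\cdot\theta_s\,ds$. Let $\iota^\eps$ and $\Psi^\eps$ be built
from $h^\eps$ as $\iota$ and $\Psi=\psi(\Zb,x_t)$ are built from $h$.
Girsanov's theorem gives
\begin{align}
\label{eq:girsanov}
\E[\Psi^\eps D^\eps]=\E[\Psi]\ ,\qquad
D^\eps=\exp\Big(-\eps\langle z,N_{t\wedge\tau}\rangle
       -\frac{\eps^2}2\int_0^t\|\theta_s\|^2ds\Big)\ .
\end{align}
By variation of constants, $h^\eps_s=h_sC^\eps_s$, where $C^\eps_0=\id$ and
\begin{align}
\label{eq:ode}
\dot C^\eps_s=2\eps\,h_s^{-1}\Lrm(\theta_s)h_s\,C_s^\eps
=2\eps\,\mathbf 1_{\{s<\tau\}}(\dot\iota_s\bx z)\,C_s^\eps\ .
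\end{align}
The last equality is the first identity of Lemma \ref{lem:box}, applied to
$h_s^{-1}$. Note also that
$\iota^\eps_s=\int_0^s(C_q^\eps)^{-1}\dot\iota_q\,dq$.

\medskip

{\bf Step 2: Its effect to first order.}
Write $\delta$ for the derivative at $\eps=0$. By Eq.~\eqref{eq:ode},
$\delta C_s=2\,\iota_{s\wedge\tau}\bx z$. Hence, for $0<s\le\tau$,
\begin{align*}
\delta\iota_s&=-2\int_0^s(\iota_q\bx z)\dot\iota_q\,dq
   =-2\int_0^s\Prm(\iota_q,\dot\iota_q)z\,dq=-\Prm(\iota_s)z\ ,\\
\delta x_s&=-\Prm(\iota_s)^{-1}\delta\iota_s=z\ ,\\
\delta Z_s&=2h_s(\iota_s\bx z)\Prm(\iota_s)
   -2h_s\Prm(\iota_s,\Prm(\iota_s)z)=0\ ,
\end{align*}
the last line by the second identity of Lemma \ref{lem:box}. Therefore
$\delta\Psi=\partial_z\psi(\Zb,x_t)$ on the event $\{\tau\ge t\}$.

\medskip

{\bf Step 3: Domination.}
The variable $\Psi$ is a smooth compactly supported function of
$(\Zb,\iota_t)$, and $Z_s$ is a cubic polynomial in $(h_s,\iota_s)$. Fix
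$R$ and let $|\eps|\le1$. The linear equation \eqref{eq:ode} has bounded
coefficients, so $C^\eps$, $(C^\eps)^{-1}$ and their $\eps$-derivatives are
bounded on $[0,t]$ by a deterministic constant. Thus
$\partial_\eps\Psi^\eps=O(H^3)$. Moreover, $D^\eps$ and
$\partial_\eps D^\eps$ are
$O(\exp(2|\langle z,N_{t\wedge\tau}\rangle|))$. This bound is square
integrable because the stopped martingale has a bounded bracket on $[0,t]$.
We may then differentiate Eq.~\eqref{eq:girsanov} under the expectation:
$$\E[\delta\Psi]=\E\left[\Psi\,\langle z,N_{t\wedge\tau}\rangle\right]\ .$$
Let $R\to\infty$, so that $\tau\to\infty$ almost surely. Uniformly in $R$
and $s\le t$, we have $\delta C_s=O(H)$, hence
$\delta h_s,\delta\iota_s=O(H^2)$ and $\delta\Psi=O(H^4)$. The left side
tends to $\E[\partial_z\psi(\Zb,x_t)]$ by Step 2 and dominated convergence.
On the right side, $N_{t\wedge\tau}\to N_t$ in $L^2$.
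\end{proof}

\subsection{Proof of Theorem \ref{thm:continuous}: The Matsumoto--Yor property}
\

{\bf Step 1: The conditional law.}
Apply Proposition \ref{prop:ibp} to $\psi/\rho$, where $\rho$ is evaluated
at the last two variables. By Lemma \ref{lem:score}, the terms containing
$N_t$ cancel, and we are left with
$$\E\left[\frac{\partial_z\psi(\Zb,x_t)}{\rho(Z_t,x_t)}\right]=0\ .$$
Let $\nu$ be the Radon measure on $GL(E)^k\times E_+$ with density $1/\rho$
with respect to the law of $(\Zb,x_t)$. For each
$f\in C_c^\infty(GL(E)^k)$, we have shown that the distribution
$\varphi\mapsto\nu(f\otimes\varphi)$ has zero gradient on the connected
open set $E_+$. It is therefore a constant $\nu_0(f)$. Testing against a
fixed $\varphi\ge0$ of integral $1$ shows that $\nu_0$ is a Radon measure,
and $\nu=\nu_0\otimes dx$.

Given $\Zb$, the density of $x_t$ is thus proportional to
$\rho(Z_t,\cdot)$. The times $t_1,\dots,t_{k-1}$ are arbitrary, so by the
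monotone class theorem
\begin{align}
\label{eq:cond}
\text{the law of $x_t$ given $\Fc^Z_t$ is } \GIG(p;e,Z_t^{-1}e)\ .
\end{align}
Now $\ell_t=Z_tx_t$ and $Z_t^{-*}e=(Z_te)^{-1}=\lambda_t^{-1}$. By
Eq.~\eqref{eq:push}, the law of $\ell_t$ given $\Fc_t^Z$ is
$\GIG(p;\lambda_t^{-1},e)$. The same then holds given
$\Fc^\lambda_t\subset\Fc^Z_t$.

\medskip

{\bf Step 2: The filtrations.}
Both $\lambda$ and $\ell$ are adapted to $\Fc^g$. The variable $\ell_t$ is
not $\Fc^\lambda_t$-measurable, even up to null sets, since its conditional
law has a density. So $\Fc^\lambda_t\varsubsetneq\Fc_t^g$.

\medskip

{\bf Step 3: The Markov property.}
As $\lambda_0=0$ is deterministic, it is enough to consider a time $s>0$.
The process $h'_t=h_{s+t}h_s^{-1}$ is a copy of $h$ independent of
$\Fc^g_s$. With $\iota'_t=\int_0^t(h'_q)^{-1}e\,dq$, we have
$\iota_{s+t}=h_s^{-1}(\ell_s+\iota'_t)$, and Proposition \ref{prop:FK}(2)
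gives
$$\lambda_{s+t}=h'_th_s\Prm(\iota_{s+t})e
  =h_t'\Prm(\ell_s+\iota'_t)h_s^{-*}e\ .$$
Taking $t=0$ shows that $h_s^{-*}e=\Prm(\ell_s)^{-1}\lambda_s$, so that
$$\lambda_{s+t}=h'_t\Prm(\ell_s+\iota'_t)\Prm(\ell_s)^{-1}\lambda_s\ ,
  \qquad t\ge0\ .$$
Given $\Fc^\lambda_s$, the variable $\ell_s$ has law
$\GIG(p;\lambda_s^{-1},e)$ and $h'$ is an independent copy of $h$. The
conditional law of $(\lambda_{s+t}\ ;\ t\ge0)$ is therefore a function of
$\lambda_s$ alone, and this function does not depend on $s$. \qed

\subsection{Proof of Corollary \ref{cor:continuous}: The Dufresne identity}
We have $\dot x_t=-\Prm(\iota_t)^{-1}h_t^{-1}e=-Z_t^{-1}e$, with
$Z_t^{-1}e\in E_+$. Taking traces,
$$\int_1^\infty\|Z_t^{-1}e\|\,dt\le\int_1^\infty\Tr(Z_t^{-1}e)\,dt
  \le\Tr x_1<\infty\ .$$
So $x_t$ has a limit $x_\infty$ in $E$, and $Z_t^{-1}e$ spends a finite
time outside each neighborhood of $0$. Let $\varphi$ be bounded and
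continuous on $E$, and let $\Gamma(b)$ be its mean under $\GIG(p;e,b)$. By
Eq.~\eqref{eq:cond}, Eq.~\eqref{eq:wishart} and bounded convergence,
$$\E[\varphi(x_\infty)]
 =\lim_{T\to\infty}\E\Big[\frac1T\int_0^T\Gamma(Z_t^{-1}e)\,dt\Big]
 =\int\varphi\,d\gamma_{p,e}\ .$$
Thus $x_\infty$ has law $\gamma_{p,e}$. In particular it lies in $E_+$, and
$\iota_t\to x_\infty^{-1}$ almost surely. \qed

\end{document}
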